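\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Adwords with Unknown Budgets: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Adwords with unknown budgets, the platform learns an advertiser's budget only by exhausting it. Udwani proved that the Generalized Perturbed Greedy algorithm is $0.522/(1+\gamma)$ competitive in this model, where $\gamma$ is the largest bid-to-budget ratio. That proof analyzes a fractional algorithm in continuous time, transfers the result to the real algorithm by enlarging the budgets, and finds the constant numerically. We give a short proof that works with the real algorithm throughout. Its only combinatorial step is a double count of the best bid price that each query receives over several runs, and it uses no monotonicity lemma. The constant comes out in closed form. For a different random perturbation, the same proof gives $0.566$.
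\end{abstract}

\section{Introduction}

A search engine sells its queries, one at a time, to advertisers who can spend only a limited amount each day. The standard model of this market is the following.

\smallskip
\noindent\textbf{The Adwords problem \citep{msvv}:} Each advertiser $i$ has a budget $B_i$. When query $t$ arrives, the platform sees the bids $b_{i,t}$ and must give the query to at most one advertiser. An advertiser pays the sum of its winning bids or its budget, whichever is smaller. An online algorithm is \emph{$\alpha$ competitive} if, on every instance, its expected revenue is at least $\alpha$ times that of the best offline allocation.
\smallskip

For small bids, \citet{msvv} reach the optimal ratio $1-1/e$ by discounting each bid according to the fraction of the budget already spent. A \emph{budget oblivious} algorithm cannot do this, because it is told only which advertisers still have money left. Greedy is budget oblivious and achieves $0.5$ for small bids. \citet{udwani} showed that no deterministic budget oblivious algorithm does better, but that the randomized Generalized Perturbed Greedy algorithm (GPG) achieves $0.522$. His analysis passes through a second, fractional algorithm that knows the budgets, because its central lemma fails for GPG. This leaves a natural question.

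\smallskip
\emph{Does the guarantee have a short proof that refers only to GPG itself?}

\subsection{Our Contributions}

We give such a proof. It recovers both constants of \citet{udwani}, for every bid-to-budget ratio and with a slightly smaller loss for large bids (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). No outside result is used.

The original proof has the following parts, in the numbering of its arXiv version.
\begin{enumerate}
\item[(a)] A fractional algorithm in continuous time, with a critical threshold for each moment.
\item[(b)] A monotonicity lemma for its runs with and without one advertiser (Lemma~4).
\item[(c)] A lower bound on that advertiser's spending, derived from (b) (Lemma~5).
\item[(d)] An induction comparing GPG with the fractional algorithm on enlarged budgets (Theorem~3).
\item[(e)] A case analysis (Lemma~6), followed by a numerical minimization.
\end{enumerate}
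We replace (a)--(d) by one definition and one double count (Lemma~\ref{lem:count}). Part (e) survives in a shorter form, and we solve its minimization exactly (Lemma~\ref{lem:min}). As a by-product, we find a perturbation that raises the guarantee from $0.522$ to $0.566$ (Theorem~\ref{thm:atoms}).

\subsection{Related Work}

GPG descends from the Ranking algorithm of \citet{kvv} and the Perturbed Greedy algorithm of \citet{agkm}. Unknown budgets first appeared in the work of \citet{mp} on stochastic rewards, and \citet{survey} asked whether greedy can be beaten in this model. \citet{albers} and \citet{vazirani} obtained $1-1/e$ for restricted bids. \citet{liang} showed that no perturbation function attains $1-1/e$ for general bids.

The closest work is \citet{udwani}, which contains the only earlier proof of the $0.522$ bound that we know. A recent paper on stochastic rewards \citep{udwani26} quotes the same bound and summarizes the same argument. The tutorial of \citet{tutorial} lists the problem among the applications of the LP free framework.

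Several of our ingredients are borrowed. Splitting revenue according to the random seed, and conditioning on all seeds but one, are due to \citet{djk}. Summing over the queries that the optimum gives to one advertiser comes from the LP free framework of \citet{giu}. The function $h$ below is, after a change of variables, the one in Lemma~6 of \citet{udwani}, and inequality \eqref{eq:spend} is modeled on his Lemma~5. What we add is definition \eqref{eq:u} together with Lemma~\ref{lem:count}. Both have relatives in other fields. The definition resembles the best response bounds used for first price auctions \citep{hht}. Letting every query take its best offer from several runs recalls Conway's lattice operation on stable matchings \citep{knuth}.

\medskip
\noindent\textbf{Outline:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states and proves the main result. Section~\ref{sec:ext} gives the bound $0.566$, and Section~\ref{sec:conc} concludes. Appendix~\ref{app:frac}, which the main proof does not need, recovers Udwani's two intermediate theorems about the fractional algorithm.

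\section{Preliminaries}\label{sec:prelim}

There are advertisers $I=\{1,\dots,n\}$ with budgets $B_i>0$, and a finite sequence of queries with bids $b_{i,t}\ge0$. We put $\gamma=\max_{i,t}b_{i,t}/B_i$ and make no assumption on its size. An advertiser is \emph{available} while the sum of its winning bids is below its budget. Two facts hold whenever queries are given only to available advertisers.
\begin{enumerate}
\item[(F1)] The winning bids of $i$ sum to less than $(1+\gamma)B_i$, since $i$ was available before its last win.
\item[(F2)] If $i$ pays less than $B_i$ in total, then $i$ is available at every query and pays exactly the sum of its winning bids.
\end{enumerate}
Fix an optimal offline allocation, and let $O_i$ be the set of queries that it gives to $i$. These sets are disjoint, and the optimal revenue is
\[
\opt=\sum_{i\in I}\opt_i,\qquad\text{where}\quad \opt_i=\min\Big\{B_i,\ \sum_{t\in O_i}b_{i,t}\Big\}.
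\]

\section{The Budget Oblivious Algorithm and Its Analysis}\label{sec:main}

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Generalized Perturbed Greedy (GPG) with parameter $\beta$.}
Draw independent seeds $y_i\sim U[0,1]$, and give advertiser $i$ the \emph{weight} $w_i=1-e^{\beta(y_i-1)}$. Give each query $t$ to the available advertiser, if there is one, with the largest \emph{bid price} $w_i\,b_{i,t}$. Break ties in favor of the smallest index.}}
\end{center}

Ties between positive bid prices have probability zero, so the tie rule does not affect the expected revenue.

\begin{theorem}\label{thm:main}
Let $\beta\ge1$, and put $m=1-e^{-\beta}$ and $s=1/(e^\beta-1)$. Then GPG is $\alpha(\beta)/(1+m\gamma)$ competitive, where
\[
\alpha(\beta)=\frac{\ln(1+s)+m-s}{\beta}.
\]
\end{theorem}

Since $m<1$, $\alpha(1.15)=0.5223\ldots$ and $\alpha(1)=0.5088\ldots$, we obtain the main result of \citet{udwani}.

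\begin{corollary}\label{cor:main}
For every $\gamma$, the competitive ratio of GPG is at least $0.522/(1+\gamma)$ if $\beta=1.15$, and at least $0.508/(1+\gamma)$ if $\beta=1$.
\end{corollary}

\subsection{Overview of the Analysis}

Every weight vector $w\in[0,1]^n$ determines a \emph{run} of the algorithm. Let $x_i(w)$ be the payment of $i$ in this run, and let $(v,w_{-i})$ denote $w$ with its $i$th entry replaced by $v$.

\paragraph{Main Challenge.} We need to show that an advertiser with a large weight pays a lot. But $x_i$ is not monotone in $w_i$. Moreover, comparing the runs with and without $i$ brings in the budget overshoot of \emph{every other} advertiser, and this error can be far larger than $B_i$.

\paragraph{Our Approach.} We make the desired lower bound true by definition. The \emph{shortfall} of $i$ is
\begin{equation}\label{eq:u}
u_i=\sup_{v\in[0,1]}\ v\,\big(\opt_i-x_i(v,w_{-i})\big).
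\end{equation}
It lies in $[0,\opt_i]$ and does not depend on $w_i$.\footnote{A run depends on $w$ only through the signs of the finitely many linear forms $w_ib_{i,t}-w_jb_{j,t}$. So $x_i$ is piecewise constant and $u_i$ is piecewise linear, with finitely many polyhedral pieces, and both are measurable.} Taking $v=w_i$ gives
\begin{equation}\label{eq:spend}
x_i(w)\ \ge\ \opt_i-u_i/w_i\qquad\text{whenever } w_i>0.
\end{equation}
Thus small shortfalls force large revenue. Lemma~\ref{lem:count} shows that large shortfalls do too. It treats all advertisers in a single sum, so that each overshoot is counted only once. Lemma~\ref{lem:min} finds the worst balance between the two effects.

\subsection{Lower Bound on the Competitive Ratio of GPG (Theorem~\ref{thm:main})}

\begin{lemma}\label{lem:count}
Fix $w$ and write $x_i=x_i(w)$. For every set $S$ of advertisers that satisfy $x_i<B_i$,
\[
\sum_{i\in S}w_i\,\opt_i+\sum_{i\notin S}u_i\ \le\ (1+\gamma)\sum_{j\in I}w_j\,x_j .
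\]
\end{lemma}

\begin{proof}
For each $i\notin S$, choose any $v_i\in[0,1]$ and put $x_i'=x_i(v_i,w_{-i})$. Let $D=\{i\notin S: x_i'<\opt_i\}$. We consider run $0$, which has weights $w$, and for each $i\in D$ run $i$, which has weights $(v_i,w_{-i})$. Let $p_t$ be the largest bid price at query $t$ of an available advertiser in any of these runs, or $0$ if there is none. We claim that
\begin{equation}\label{eq:double}
\sum_{i\in S}w_i\,\opt_i+\sum_{i\in D}v_i\,\opt_i
\ \le\ \sum_t p_t\ \le\
\sum_{j\in D}v_j\,x_j'+(1+\gamma)\sum_{j\in I}w_j\,x_j .
\end{equation}
This suffices: move $\sum_{j\in D}v_jx_j'$ to the left, add the nonpositive terms $v_i(\opt_i-x_i')$ for $i\notin S\cup D$, and take the supremum over each $v_i$.

\smallskip
\noindent\textbf{Proof of lower bound:} By (F2), each $i\in S$ is available throughout run $0$, so $p_t\ge w_ib_{i,t}$ for all $t$. Likewise each $i\in D$ is available throughout run $i$, so $p_t\ge v_ib_{i,t}$ for all $t$. Sum these inequalities over the disjoint sets $O_i$.

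\smallskip
\noindent\textbf{Proof of upper bound:} Assign each query $t$ with $p_t>0$ to a pair $(j,k)$ such that advertiser $j$ is available at $t$ in run $k$ with bid price $p_t$, taking $j$ as small as possible. By the greedy rule and the tie rule,
\begin{equation}\label{eq:win}
\text{$j$ wins $t$ in each of the runs where it is available at $t$ with bid price $p_t$.}
\end{equation}
In particular, the queries assigned to $(j,j)$ are all won by $j$ in run $j$. By (F2), they contribute at most $v_jx_j'$ to $\sum_tp_t$.

Let $A_j$ be the set of queries assigned to pairs $(j,k)$ with $k\ne j$. In every run $k\ne j$ the weight of $j$ is $w_j$, so its bid price at each $t\in A_j$ is $w_jb_{j,t}=p_t$. It remains to show that $\sum_{t\in A_j}b_{j,t}\le(1+\gamma)x_j$ when $A_j$ is nonempty.
\begin{itemize}
\item If $x_j<B_j$, then $j$ is available throughout run $0$. By \eqref{eq:win} it wins all of $A_j$ in that run, and by (F2) the sum is at most $x_j$.
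\item If $x_j=B_j$, let the last query of $A_j$ be assigned to $(j,k)$. In run $k$, advertiser $j$ is available at that query, and hence at all earlier ones. By \eqref{eq:win} it wins all of $A_j$ in run $k$, and by (F1) the sum is at most $(1+\gamma)B_j=(1+\gamma)x_j$.\qedhere
\end{itemize}
\end{proof}

Let $W$ be a random variable distributed like a weight. For $z,v\in[0,1]$, define
\[
h(z,v)=\begin{cases}\min\{1-v,\ 1-z/v\}&\text{if } v>z,\\ 0&\text{if } v\le z,\end{cases}
\qquad\qquad F(z)=z+\E\,h(z,W).
\]

\begin{lemma}\label{lem:min}
If $\beta\ge1$, then $\min_{z\in[0,1]}F(z)=\alpha(\beta)$.
\end{lemma}

\begin{proof}
For $v>0$, the function $h(\cdot,v)$ is continuous and vanishes at $1$. It has slope $-1/v$ on $(v^2,v)$ and is constant on either side of this interval. By Tonelli's theorem,
\begin{equation}\label{eq:F}
F(z)=z+\int_z^1\E\left[\frac{\one(r<W<\sqrt r\,)}{W}\right]dr .
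\end{equation}
The density of $W$ is $1/(\beta(1-v))$ on $[0,m]$. Hence, for $0<z<1$,
\[
F'(z)\ \ge\ 1-\int_z^{\sqrt z}\frac{dv}{\beta\,v(1-v)}\ =\ 1-\frac1\beta\ln\Big(1+\frac1{\sqrt z}\Big),
\]
with equality if $\sqrt z\le m$. The right side increases with $z$ and vanishes at $z=s^2$. Also $s<0.6<m$, because $\beta\ge1$. So $F$ decreases up to $s^2$ and increases afterwards, and its minimum is
\[
F(s^2)=s^2+\int_{s^2}^{s}\frac{1-s^2/v}{\beta(1-v)}\,dv+\int_s^m\frac{dv}{\beta}
= s^2F'(s^2)+\frac{\ln(1+s)}{\beta}+\frac{m-s}{\beta}=\alpha(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:count} to the weights drawn by GPG, with
\[
S=\{i:\ x_i<\opt_i\ \text{ and }\ u_i<w_i\,\opt_i\},
\]
and add $\sum_i(1-w_i)x_i$ to both sides. Since $w_i\le m$, this gives
\begin{equation}\label{eq:sum}
(1+m\gamma)\sum_{i\in I}x_i\ \ge\ \sum_{i\in S}\big[w_i\,\opt_i+(1-w_i)x_i\big]+\sum_{i\notin S}\big[u_i+(1-w_i)x_i\big].
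\end{equation}
All brackets are nonnegative. Fix $i$ with $\opt_i>0$ and put $z_i=u_i/\opt_i\in[0,1]$. We check that the ratio of the bracket of $i$ to $\opt_i$ is at least $z_i+h(z_i,w_i)$.

\smallskip
\noindent\textbf{Case I:} $i\in S$. Then $w_i>z_i$, and by \eqref{eq:spend} the ratio is at least
\[
w_i+(1-w_i)(1-z_i/w_i)=z_i+(1-z_i/w_i).
\]
\noindent\textbf{Case II:} $i\notin S$. If $x_i\ge\opt_i$, the ratio is at least $z_i+(1-w_i)$. Otherwise $w_i\le z_i$, so $h(z_i,w_i)=0$, and the ratio is at least $z_i$.
\smallskip

Now condition on $w_{-i}$. This fixes $z_i$ and leaves the distribution of $w_i$ unchanged. So the bracket of $i$ has conditional expectation at least $F(z_i)\,\opt_i$, which is at least $\alpha(\beta)\,\opt_i$ by Lemma~\ref{lem:min}. Taking expectations in \eqref{eq:sum} yields $(1+m\gamma)\,\E\sum_ix_i\ge\alpha(\beta)\,\opt$.
\end{proof}

\section{Extension to Other Perturbations}\label{sec:ext}

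The proof of Theorem~\ref{thm:main} uses the distribution of the weights only through the bound $w_i\le m$ and the minimum of $F$. It also allows ties. Formula \eqref{eq:F}, which holds for every distribution on $(0,1]$, suggests choosing one that makes the integrand equal to $1$.

\begin{theorem}\label{thm:atoms}
Let $a=0.5661\ldots$ be the root in $(0,1)$ of $a+a^2+a^4+a^8+\cdots=1$, and put $a_k=a^{2^k}$ for $k\ge0$. Suppose that each weight independently equals $a_k$ with probability $a_k$. Then the greedy rule of GPG is $a/(1+a\gamma)$ competitive.
\end{theorem}

\begin{proof}
If $a_{k+1}<r<a_k$, then $a_k$ is the only possible weight in $(r,\sqrt r\,)$, so the integrand in \eqref{eq:F} is $a_k/a_k=1$. If $r\ge a$, the integrand is $0$. Thus $F(z)=\max\{z,a\}\ge a$. All weights are at most $a$, so the proof of Theorem~\ref{thm:main} applies with $a$ in place of both $m$ and $\alpha(\beta)$.
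\end{proof}

\section{Conclusion}\label{sec:conc}

The $0.522$ guarantee for GPG follows from one double count over at most $n+1$ runs of the algorithm and one exercise in calculus. A different perturbation gives $0.566$ for small bids. We do not know the best ratio that a budget oblivious algorithm can achieve.

\appendix
\section{The Fractional Algorithm}\label{app:frac}

\citet{udwani} derives Corollary~\ref{cor:main} from two statements about a fractional algorithm, $f$-GPG (his Theorems~2 and~3). We did not use them, but we prove them here for completeness. In $f$-GPG, query $t$ occupies the time interval $[t,t+1)$. Each moment goes to the available advertiser $i$ with the largest bid price, under the same tie rule. This advertiser is charged at rate $b_{i,t}$, and it leaves as soon as its charges reach its budget.

\begin{proposition}
\textup{(i)} For $\beta\ge1$, $f$-GPG is $\alpha(\beta)$ competitive.
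\textup{(ii)} For any $\beta>0$, if $f$-GPG is $\eta$ competitive, then GPG is $\eta/(1+\gamma)$ competitive.
\end{proposition}

\begin{proof}
(i) Define $x_i$ and $u_i$ from $f$-GPG, and consider the finitely many runs in the proof of Lemma~\ref{lem:count}. Cut the intervals $[t,t+1)$ at every moment when some advertiser leaves in one of these runs. Regard each piece as a query, with bids scaled by its length. Each run is then a run of GPG on the finer sequence, and in none of them do the winning bids of an advertiser exceed its budget. So the proof of Lemma~\ref{lem:count} goes through with $0$ in place of $\gamma$, and so does the proof of Theorem~\ref{thm:main}.

(ii) This is Udwani's budget augmentation argument. Fix $w$, and run $f$-GPG with budgets $(1+\gamma)B_j$. Regard GPG, with the original budgets, as keeping its available set and its winner throughout $[t,t+1)$. We claim that at every moment, each advertiser available in GPG is also available in $f$-GPG.

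Otherwise, consider the first moment at which this fails, say for $j$. Until then, $j$ is available in both runs and has no additional rivals in GPG. So every earlier moment that $j$ wins in $f$-GPG, it also wins in GPG. By (F1), its charges in $f$-GPG are less than $(1+\gamma)B_j$, so it has not left. This contradiction proves the claim.

If $j$ pays $x_j<B_j$ in GPG, the same comparison applies at all moments, and $j$ pays at most $x_j$ in $f$-GPG. If $x_j=B_j$, it pays at most $(1+\gamma)x_j$ in $f$-GPG. Enlarging the budgets does not lower the optimum, so $(1+\gamma)\,\E\sum_jx_j\ge\eta\,\opt$.
\end{proof}

\end{document}
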